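\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title[Connectedness by counting equations]{Connectedness of Deligne-Lusztig
varieties by counting equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz determined which unions of closed Deligne-Lusztig curves are
connected. We derive his theorem in a few lines from the Bruhat decomposition
and the fact that $n-1$ equations in $n$ variables have no isolated solution.
The proof uses neither the Lang map nor the action of the finite group of
rational points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb F$ be an algebraic closure of the finite field $\mathbb F_q$.
Consider a connected reductive group $G$ over $\mathbb F$, a Borel subgroup
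$B$ and a maximal torus $T\subseteq B$, all three defined over $\mathbb F_q$.
Varieties are reduced, and points are $\mathbb F$-valued. We write $\sigma$
for the Frobenius endomorphism. It is a morphism of varieties over
$\mathbb F$, which acts on points as the Frobenius automorphism of
$\mathbb F/\mathbb F_q$ does. Its fixed points are called rational. It also
acts on the Weyl group $W$, preserving the set $S$ of simple reflections. For
$J\subseteq S$, let $W_J=\langle J\rangle$, let $P_J=BW_JB$, and let
$\pi_J\colon G/B\to G/P_J$ be the projection.

Deligne and Lusztig (\cite{DL}, Def.~1.4) attach to $w\in W$ the variety
\[
X(w)=\{gB\in G/B;\ g^{-1}\sigma(g)\in BwB\}.
\]
Thus $X({\rm id})$ is the set of rational points of $G/B$. The purpose of this
note is to give a simpler proof of the following result.

\begin{thm}[G\"ortz \cite{Go}, Thm.~1.1] \label{thm:main}
For a subset $I\subseteq S$, the variety
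\[
\overline{X(I)}:=X({\rm id})\cup\bigcup_{s\in I}X(s)
\]
is connected exactly when the only $\sigma$-stable subset of $S$ containing
$I$ is $S$ itself.
\end{thm}

\begin{proof}
Necessity is the usual argument. Suppose that $I\subseteq J\subsetneq S$ and
$\sigma(J)=J$. Every $gB\in\overline{X(I)}$ satisfies
$g^{-1}\sigma(g)\in P_J$, so $\pi_J$ maps $\overline{X(I)}$ into the finite
set of rational points of $G/P_J$. The longest element $w_0$ of $W$ is fixed
by $\sigma$ and does not lie in $W_J$. Hence $B$ and $w_0B$ are points of
$X({\rm id})$ with different images, and $\overline{X(I)}$ is disconnected.
Sufficiency is shown in section \ref{sec:proof}.
\end{proof}

The case of unitary groups is due to Ekedahl and van der Geer (\cite{EvdG},
Lemma 7.6). The theorem is an ingredient in the work of He and Zhou \cite{HZ}
on connected components of affine Deligne-Lusztig varieties.

The proof in \cite{Go} joins each point to the base point of $G/B$ by a chain
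of curves. It requires the following steps.
\begin{enumerate}
\item[(a)] The Lang map of $G$ gives the closure relations and the
transitivity of $G(\mathbb F_q)$ on the components of $X(s)$. Hence each
component has a rational point in its closure.
\item[(b)] The Lang map of a unipotent subgroup exhibits the intersection of
$X(s)$ with a Schubert cell as a finite \'etale cover of a subvariety of $G$.
This subvariety is shown to be empty or an irreducible curve.
\item[(c)] The cover is extended to the closure of $X(s)$ in the cell, and a
component is translated by $B(\mathbb F_q)$. This produces a curve from a
prescribed rational point to a rational point in a smaller cell, and one
concludes by induction.
\end{enumerate}
We need none of these steps. Instead, we take a point of a given connected
component in a Schubert cell of least dimension. In that cell it is an
isolated point of $\overline{X(I)}$. A single count of equations then shows
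both that the point is rational and that it is the base point.

Several ideas are taken from earlier work. From \cite{Go} come the use of
Schubert cells, the play between affine and projective varieties, and the
remark that a $\sigma$-fixed element of $W$ has a $\sigma$-stable descent set.
That $X(s)$ meets only $\sigma$-stable cells having $s$ as a descent is part
of \cite{Go}, Lemma 3.1, where it is traced to Digne and Michel (\cite{DM},
Prop.~8.2); what we need of this is reproved below. Descent through Schubert
cells is also used for Hessenberg varieties by Precup \cite{Pr}, in analogy
with an argument of Tits for Springer fibers. Our contribution is the count of
equations in Lemma \ref{lem:isolated}, and the observation that at a point in
a smallest cell it replaces all of (a), (b) and (c).

As G\"ortz noticed, the theorem implies Lusztig's irreducibility criterion.

\begin{cor} \label{cor:irred}
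Let $w\in W$. Each of the following conditions implies the other two.
\begin{enumerate}
\item[(i)] The variety $X(w)$ is irreducible.
\item[(ii)] Its closure $\overline{X(w)}$ in $G/B$ is connected.
\item[(iii)] There is no $\sigma$-stable $J\subsetneq S$ with $w\in W_J$.
\end{enumerate}
\end{cor}

Lusztig's unpublished proof and that of Digne and Michel (\cite{DM},
Prop.~8.4) count points by means of the Hecke algebra. Bonnaf\'e and Rouquier
\cite{BR} reduce to Coxeter elements, for which the result is due to Deligne
and Lusztig (\cite{Lu76}, Prop.~4.8). See also \cite{Lu06}, Lemma 7.14, and the
references in \cite{Ba}, section 2.2. For completeness we include the
deduction from the theorem, which is essentially that of \cite{Go}. Unlike the
proof of the theorem, it uses two further results: the Lang map
$L\colon G\to G$, $g\mapsto g^{-1}\sigma(g)$, is finite \'etale and
surjective (\cite{Bo}, \S16), and Schubert varieties are normal (\cite{BK},
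Thm.~3.2.2).

\begin{proof}
Let ${\rm pr}\colon G\to G/B$ be the projection, and let
$D=\overline{BwB}=\bigcup_{u\le w}BuB$, where $\le$ is the Bruhat order. Since
${\rm pr}$ and $L$ are open, we have
${\rm pr}^{-1}(\overline{X(w)})=L^{-1}(D)$. Both maps are smooth and
surjective and $D$ is normal, so $\overline{X(w)}$ is normal. This gives
(i)$\Leftrightarrow$(ii). If $w\in W_J$, then $D\subseteq P_J$, so the
necessity argument above gives (ii)$\Rightarrow$(iii).

Assume (iii), and put $I=\{s\in S;\ s\le w\}$. By the theorem,
$\overline{X(I)}$ is a connected subset of $\overline{X(w)}$. If $Z$ is a
connected component of $\overline{X(w)}$, then $L({\rm pr}^{-1}(Z))$ is
non-empty, open and closed in the irreducible variety $D$, so it contains $1$.
Therefore every such $Z$ meets $X({\rm id})\subseteq\overline{X(I)}$, which
proves (ii).
\end{proof}

\section{Basic properties of Schubert cells} \label{sec:basic}

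Let $\ell$ be the length function of $W$, and let $C_v=BvB/B$ for $v\in W$. We
have $\sigma(C_v)\subseteq C_{\sigma(v)}$ and $\ell(\sigma(v))=\ell(v)$. For
$s\in S$, either $vs>v$ and $\ell(vs)=\ell(v)+1$, or $vs<v$ and
$\ell(vs)=\ell(v)-1$. For $J\subseteq S$, the set
\[
W^J=\{v\in W;\ vs>v\text{ for all }s\in J\}
\]
is a system of representatives of $W/W_J$. In particular $W^S=\{{\rm id}\}$.

We use the following textbook statements. The first two are the Bruhat
decomposition (\cite{Bo}, \S14 and \S21; \cite{Ja}, II.13). The third is
Krull's theorem (\cite{Ha}, I.1.11A and I.7.1).

\begin{fact} \label{facts}
\begin{enumerate}
\item
The projective variety $G/B$ is the disjoint union of the cells
$C_v\cong\mathbb A^{\ell(v)}$, and $\overline{C_v}\setminus C_v$ is a union of
cells of smaller dimension.
\item
The $B$-orbits $\pi_J(C_u)$ and $\pi_J(C_v)$ are equal if $uW_J=vW_J$, and
disjoint otherwise. For $v\in W^J$, the map $C_v\to\pi_J(C_v)$ is an
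isomorphism.
\item
For $n\ge1$, the common zero set of $n-1$ polynomials on $\mathbb A^n$ has no
isolated point.
\end{enumerate}
\end{fact}

For $s\in S$, write $\pi_s=\pi_{\{s\}}$ and $Y_s=X({\rm id})\cup X(s)$. Since
$P_{\{s\}}=B\cup BsB$, the definitions give
\begin{equation} \label{eq:Ys}
Y_s=\{y\in G/B;\ \pi_s(y)=\pi_s(\sigma(y))\}.
\end{equation}
Hence $Y_s$ and $\overline{X(I)}$ are closed in $G/B$. Note that $s$ need not
be fixed by $\sigma$.

\section{Proof of the criterion} \label{sec:proof}

\begin{lem} \label{lem:isolated}
Let $s\in S$ and $v\in W$. If $x$ is an isolated point of $Y_s\cap C_v$, then
$vs>v$ and $\sigma(x)=x$.
\end{lem}

\begin{proof}
The point $\pi_s(x)=\pi_s(\sigma(x))$ lies in
$\pi_s(C_v)\cap\pi_s(C_{\sigma(v)})$, so $\sigma(v)\in\{v,vs\}$ by Fact
\ref{facts} (2). Comparing lengths, we get $\sigma(v)=v$. Thus $\sigma$ maps
$C_v$ to itself.

Suppose that $vs<v$. Then $\pi_s$ and $\pi_s\circ\sigma$ are two morphisms
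\[
\mathbb A^{\ell(v)}\cong C_v\longrightarrow
\pi_s(C_v)=\pi_s(C_{vs})\cong\mathbb A^{\ell(v)-1}.
\]
By \eqref{eq:Ys}, the set $Y_s\cap C_v$ is the locus where they agree. It is
therefore defined by $\ell(v)-1$ equations in $\ell(v)$ variables, and has no
isolated point, a contradiction. So $vs>v$. Then $\pi_s$ is injective on
$C_v$, and $\sigma(x)=x$ follows.
\end{proof}

\begin{prop} \label{prop:minimal}
Let $I\subseteq S$ and $J=\bigcup_{i\ge0}\sigma^i(I)$. Every connected
component $Z$ of $\overline{X(I)}$ meets a cell $C_v$ with $v\in W^J$.
\end{prop}

\begin{proof}
Choose $v$ of least length such that $Z\cap C_v$ contains a point $x$. Then
$Z\cap C_v=Z\cap\overline{C_v}$ is both affine and projective, hence finite.
Since $Z$ is open in $\overline{X(I)}$, the point $x$ is isolated in
$\overline{X(I)}\cap C_v$. So the lemma applies to every $s\in I$ with
$x\in Y_s$.

Now $x$ lies in $X({\rm id})$ or in some $Y_s$ with $s\in I$, so in either
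case $\sigma(x)=x$. But then $x\in Y_s$ for \emph{all} $s\in I$, and the lemma
gives $vs>v$ for all $s\in I$. Finally, $\sigma(x)=x$ implies $\sigma(v)=v$,
so applying powers of $\sigma$ gives $vs>v$ for all $s\in J$.
\end{proof}

Under the condition of Theorem \ref{thm:main} we have $J=S$, so
$W^J=\{{\rm id}\}$. Every connected component of $\overline{X(I)}$ then
contains the point $C_{\rm id}$, and so there is only one component. This
completes the proof of the theorem. \qed

\section{Further consequences}

For arbitrary $I$, Proposition \ref{prop:minimal} determines all connected
components. The analogous description for $X(w)$ is \cite{Go}, Prop.~4.3.

\begin{prop}
Let $I\subseteq S$ and $J=\bigcup_{i\ge0}\sigma^i(I)$. Then $\pi_J$ induces a
bijection from the set of connected components of $\overline{X(I)}$ to the set
of rational points of $G/P_J$.
\end{prop}

\begin{proof}
As in the introduction, $\pi_J$ maps $\overline{X(I)}$ into the finite set of
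rational points of $G/P_J$, so it is constant on each component. By Fact
\ref{facts} (2), the $\sigma$-stable set $\Omega=\bigcup_{v\in W^J}C_v$
contains exactly one point of each fiber of $\pi_J$. Every component meets
$\Omega$, so distinct components lie in distinct fibers. By uniqueness, the
point of $\Omega$ above a rational point is itself rational, and hence belongs
to $\overline{X(I)}$. This gives surjectivity.
\end{proof}

The proof of connectedness does not depend on $\sigma$ being a Frobenius map,
or on the characteristic of the field.

\begin{prop}
Let $G\supseteq B\supseteq T$ be a connected reductive group, a Borel subgroup
and a maximal torus over any algebraically closed field. Let $\delta$ be an
automorphism of $W$ preserving $S$, and let $f\colon G/B\to G/B$ be a morphism
with $f(C_v)\subseteq C_{\delta(v)}$ for all $v\in W$. If a non-empty subset
$I\subseteq S$ meets every $\delta$-orbit in $S$, then
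\[
\bigcup_{s\in I}\{y\in G/B;\ \pi_s(y)=\pi_s(f(y))\}
\]
is connected.
\end{prop}

\begin{proof}
Read $\sigma$ as $f$ on $G/B$ and as $\delta$ on $W$. Define $Y_s$ by
\eqref{eq:Ys}, and let $X({\rm id})$ be the fixed locus of $f$. Section
\ref{sec:proof} then applies without change.
\end{proof}

This includes the endomorphisms which define the Suzuki and Ree groups. With
$\delta={\rm id}$ and $I=S$, it also includes translation by any element of
$B$.

\end{document}
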